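# HERA data and optimal bounds on the size of the quark in the Constituent Quark Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive bounds on the radius of the constituent quark that hold for every proton wave function and every non-negative quark profile. The sum of elastic and proton-dissociative $J/\psi$ production gives a lower bound. For quarks of a common shape, their ratio gives an upper bound. For three quarks the H1 parametrization of the HERA data leads to $0.44\le R^2_{quark}\le 1.66\ \mathrm{GeV}^{-2}$, or a transverse r.m.s. radius between $0.26$ and $0.51$ fm. Explicit models attain both limits, so neither can be improved with the same input. The earlier estimate $R^2_{quark}\approx0.1\ \mathrm{GeV}^{-2}$ is excluded for every three-quark wave function.

## 1 Introduction

What the proton is made of, as seen in a high energy collision, is still an open question in QCD. The Constituent Quark Model (CQM) answers it with a few dressed quarks, now often called hot spots, whose size is a second scale inside the hadron. To judge this picture we need to know how large the quarks are.

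Bondarenko, Levin and Nyiri [1] took a Gaussian wave function and a quark–Pomeron vertex $\exp(R^2_{quark}t)$, and found $R^2_{quark}=0.07-0.1\ \mathrm{GeV}^{-2}$. Later analyses use far more data. They include the Color Glass Condensate calculations [2,3] and the Bayesian analysis [4], which leaves the number of hot spots and their minimal distance undetermined. The recent fits of Toll and Vasim [5] find a small core with an exponential halo, corresponding to an r.m.s. radius of about $0.4$ fm.

All these determinations choose a functional form for the quark and another for the distribution of the quarks. We ask what the data imply when neither is chosen. Two sets of data are relevant.

*1. The double parton cross section.* It is written as
$$\sigma_{DP}=m\,\frac{\sigma_1\sigma_2}{2\sigma_{eff}},\tag{1}$$
with $m=1$ for identical hard processes and $m=2$ for different ones. CDF found $\sigma_{eff}=14.5\pm1.7^{+1.7}_{-2.3}$ mb [6], and this number fixed the radius in Ref. [1]. Blok, Segev and Strikman [7] have calculated $\sigma_{eff}$ for Gaussian hot spots. Fowlie, Moraes and Yang [8], sharpening Ref. [9], proved that the separation of two partons obeys $\langle r^2\rangle\ge4\sigma_{eff}/9\pi$ and has no upper bound. Their result concerns the proton as a whole.

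*2. HERA data on elastic and proton-dissociative $J/\psi$ photoproduction* [10]. Besides the forward elastic slope $b_{el}$, we use
$$R(t)=\frac{d\sigma_{el}/dt}{d\sigma_{inel}/dt},\qquad \omega=\frac1{R(0)},\qquad \bar B=\frac{(d\sigma_{el}/dt+d\sigma_{inel}/dt)_{t=0}}{\sigma_{el}+\sigma_{inel}}.\tag{2}$$

Our goal is to find the extreme values of the quark radius allowed by these quantities. We assume (i) the Good–Walker description of diffraction [11], and (ii) that in each configuration of the proton the impact parameter profile is a sum of $N$ non-negative terms, one for each quark. We show that
$$\frac{4\bar B}{9N}\ \le\ R^2_{quark}\ \le\ \frac{b_{el}}2-\frac{z^2}{4|t|},\qquad J_0^2(z)=\frac{(1+\omega)R(t)}{1+R(t)},\tag{3}$$
where $z$ is the smallest positive root. The upper bound requires in addition that the quarks have a common shape.

In Section 2 we derive Eq. (3), evaluate it, and show what $\sigma_{eff}$ can add. In Section 3 we obtain stronger bounds for the kinds of model used in fits, and we consider the corrections. The last section contains conclusions and suggestions for experiments. Auxiliary proofs are in the Appendix.

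## 2 Pomeron exchange in CQM with an arbitrary wave function

### 2.1 The amplitude and the size of the quark

In a given configuration the amplitude is proportional to
$$\tilde\Gamma(q)=\int d^2b\,e^{iq\cdot b}\,\Gamma(b),\qquad \Gamma=\sum_{i=1}^N\Gamma_i,\qquad \Gamma_i(b)\ge0,\qquad |t|=q^2 .\tag{4}$$
Positivity is the usual property of an absorptive profile. The average $\langle\dots\rangle$ over configurations is invariant under transverse rotations, and we take the second moments used below to be finite. Otherwise the positions, strengths and shapes of the quarks may fluctuate with any correlations. We need the following quantities.

- The strength, centre and radius of a quark are
$$w_i=\int d^2b\,\Gamma_i,\qquad x_i=\frac1{w_i}\int d^2b\;b\,\Gamma_i,\qquad r_i^2=\frac1{w_i}\int d^2b\,|b-x_i|^2\,\Gamma_i .$$
We put $W=\sum_iw_i$ and normalize $\langle W\rangle=1$.

- The cross sections, divided by $d\sigma_{el}/dt$ at $t=0$, are [11]
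$$S_{el}(t)=|\langle\tilde\Gamma\rangle|^2,\qquad S(t)=S_{el}+S_{inel}=\langle|\tilde\Gamma|^2\rangle .\tag{5}$$
In particular $S(t)\le S(0)=\langle W^2\rangle=1+\omega$, so $\omega$ is the variance of the total strength [12].

- The part of $S$ in which the amplitude and its conjugate couple to the same quark is
$$K(t)=\Big\langle\sum_i|\tilde\Gamma_i|^2\Big\rangle=K(0)\,\big(1-2R^2_{quark}|t|+\dots\big).\tag{6}$$
This defines the quark radius. Expanding the exponential, we have
$$r_q^2\equiv4R^2_{quark}=\frac{\langle\sum_iw_i^2r_i^2\rangle}{\langle\sum_iw_i^2\rangle}.\tag{7}$$
For the vertex $\exp(R^2_{quark}t)$, with a pointlike probe and $\alpha'=0$ for the "hard" Pomeron, this is exactly the parameter of Ref. [1].

- The effective number of quarks is
$$N_{eff}=\frac{S(0)}{K(0)}=\frac{\langle W^2\rangle}{\langle\sum_iw_i^2\rangle}\le N,\tag{8}$$
because $W^2\le N\sum_iw_i^2$.

We say that the quarks have a *common shape* if $\Gamma_i(b)=w_i\,g(b-x_i)$, where $g$ is a fixed radial probability density. Its Fourier transform is denoted by $F(t)$.

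We shall use one classical inequality. A function $h\ge0$ with integral $w$ and mean square radius $r^2$ satisfies
$$\int d^2b\,h^2\ge\frac{4w^2}{9\pi r^2},\tag{9}$$
with equality for the paraboloid $h\propto(3r^2-|b-x|^2)_+$. This is the impact parameter form of the MacDowell–Martin bound [13], and it is also the inequality of Ref. [8].

It has an averaged version. Let $G(t)=\langle\sum_i|\tilde h_i|^2\rangle$ with random $h_i\ge0$, and let $B_G$ be the logarithmic slope of $G$ at $t=0$. Then
$$\int_0^\infty d|t|\,G(t)\ge\frac{8\,G(0)}{9\,B_G}.\tag{10}$$
Both statements are proved in Appendix A.

### 2.2 $\sigma_{eff}$ in the CQM

In this subsection we assume, as in Ref. [1], that the same profile $\Gamma$ gives the density of the partons that produce jets. The mean number of hard collisions at impact parameter $\beta$ is proportional to $T(\beta)=\int d^2b\,\Gamma(b)\Gamma'(b-\beta)$, where $\Gamma'$ describes the second hadron. The two hadrons are independent, so Parseval's theorem gives
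$$\frac1{\sigma_{eff}}=\Big\langle\int d^2\beta\,T^2\Big\rangle=\frac1{4\pi}\int_0^\infty d|t|\,S^2(t).\tag{11}$$
This connection with elastic and inelastic diffraction is known; see Refs. [12,14].

Equivalently, $1/\sigma_{eff}=\int d^2r\,P^2(r)$, where $P(r)=\langle\int d^2b\,\Gamma(b)\Gamma(b+r)\rangle$. There are two contributions to $P$.

1. Both partons belong to one quark. This term has integral $K(0)$ and mean square radius $2r_q^2=8R^2_{quark}$.
2. The partons belong to different quarks. This term is non-negative.

Dropping the second and applying Eq. (9) to the first, we obtain
$$R^2_{quark}\ge\frac{(1+\omega)^2\,\sigma_{eff}}{18\pi N_{eff}^2}.\tag{12}$$
For $N=1$ and $\omega=0$ this is the bound of Ref. [8]. For $N=3$, $\omega=0$ and the CDF value it gives $R^2_{quark}\ge0.073\ \mathrm{GeV}^{-2}$.

The value of Ref. [1] is therefore close to the smallest one that $\sigma_{eff}$ allows. There is no largest one, for the reason given in Ref. [8]: moving a small fraction of each quark into a wide halo raises its radius at will and hardly changes $\sigma_{eff}$. To restrict the radius further we need the diffractive data.

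### 2.3 $R(t)$ in the CQM

Let the quarks have a common shape. The form factor $F$ then cancels in $R(t)$, as noted in Ref. [1]. Nevertheless $R(t)$ limits the quark radius, because a small ratio requires the centres to be widely spread, and this leaves less of the proton radius for the quarks themselves.

We introduce
$$X^2=\Big\langle\sum_iw_i|x_i|^2\Big\rangle,\qquad \phi(q)=\Big\langle\sum_iw_iJ_0(q|x_i|)\Big\rangle ,$$
and proceed in three steps.

1. The mean profile has mean square radius $r_q^2+X^2$. Hence
$$4R^2_{quark}+X^2=2b_{el}.\tag{13}$$

2. We have $S_{el}=F^2\phi^2$. Since $|\sum_iw_ie^{iq\cdot x_i}|\le W$, we also have $S\le(1+\omega)F^2$. Wherever $S>0$, it follows that
$$\phi^2\le c^2\equiv(1+\omega)\frac{S_{el}}{S}=\frac{(1+\omega)R(t)}{1+R(t)}.\tag{14}$$

3. Choose a $t$ at which $c<1$, and let $z$ be the smallest positive root of $J_0(z)=c$. Appendix B shows that
$$J_0(v)\ge J_0(z)-\frac{J_1(z)}{2z}(v^2-z^2)\qquad\text{for all }v\ge0.\tag{15}$$
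We put $v=q|x_i|$, multiply by $w_i$, sum and average. The result is
$$c\ge\phi\ge c-\frac{J_1(z)}{2z}\big(|t|X^2-z^2\big).$$

Since $J_1(z)>0$, we get $X^2\ge z^2/|t|$. Then Eq. (13) gives
$$R^2_{quark}\le\frac{b_{el}}2-\frac{z^2}{4|t|}.\tag{16}$$
This holds for any number of quarks.

### 2.4 The sum of elastic and diffractive dissociation processes in the CQM

We now return to arbitrary, fluctuating shapes. At fixed $t$ the interference between different quarks can have either sign. After integration over $t$ it becomes their overlap, which cannot be negative. With $d^2q=\pi\,d|t|$,
$$\int_0^\infty d|t|\,\big[S(t)-K(t)\big]=4\pi\Big\langle\sum_{i\ne j}\int d^2b\,\Gamma_i\Gamma_j\Big\rangle\ge0.\tag{17}$$
This step removes the wave function from the problem.

Next we apply Eq. (10) to $K$, whose slope is $2R^2_{quark}$:
$$\frac{S(0)}{\bar B}=\int d|t|\,S\ \ge\ \int d|t|\,K\ \ge\ \frac{4K(0)}{9R^2_{quark}} .$$
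Together with Eq. (8) this gives
$$R^2_{quark}\ge\frac{4\bar B}{9N_{eff}}\ge\frac{4\bar B}{9N}.\tag{18}$$
Every step is an equality for $N$ non-overlapping paraboloids of equal strength and of the same fixed radius. The constant $4/9$ is therefore the best possible for every $N$.

The bound needs neither the absolute normalization of the cross sections nor a separation of elastic from dissociative events. It also holds for every way of dividing $\Gamma$ into $N$ non-negative parts, so it does not matter to which quark a given gluon is assigned.

### 2.5 Comparison with the data

For $40<W_{\gamma p}<110$ GeV, H1 parametrize their results as [10]
$$S_{el}=e^{-b_{el}|t|},\qquad S_{inel}=\omega\,\big(1+b_{pd}|t|/n\big)^{-n},\tag{19}$$
with $b_{el}=4.88\pm0.15\ \mathrm{GeV}^{-2}$, $b_{pd}=1.79\pm0.12\ \mathrm{GeV}^{-2}$ and $n=3.58\pm0.15$. The forward ratio is $\omega=0.29\pm0.04$ [15]. The elastic data cover $|t|<1.2\ \mathrm{GeV}^2$ and the dissociative data cover $|t|<8\ \mathrm{GeV}^2$.

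We make no new fit, and we take the forward values and slopes from Eq. (19). Errors are propagated to first order and added linearly, which covers any correlation between the parameters. Integrating, we find
$$\int d|t|\,S=\frac1{b_{el}}+\frac{\omega\,n}{(n-1)b_{pd}}=0.430\ \mathrm{GeV}^2,\qquad \bar B=3.0\pm0.3\ \mathrm{GeV}^{-2}.\tag{20}$$
At $|t|=1\ \mathrm{GeV}^2$ we have $R=0.112$, $c^2=0.130$ and $z=1.765$. For three quarks Eqs. (16) and (18) become
$$\boxed{\,0.44\pm0.04\ \le\ R^2_{quark}\,[\mathrm{GeV}^{-2}]\ \le\ 1.66\pm0.09\,}\tag{21}$$
or $0.26\le r_q\le0.51$ fm.

In Appendix C we construct two three-quark models, one at each end of this interval. Both reproduce exactly the four numbers $\omega$, $\bar B$, $b_{el}$ and $R(|t|=1\ \mathrm{GeV}^2)$. Thus Eq. (21) is the optimal bound from these numbers. Using the complete $t$ distributions may narrow it further.

We draw three consequences.

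1. *Small quarks are excluded.* Eq. (18) reads $N_{eff}R^2_{quark}\ge1.33\ \mathrm{GeV}^{-2}$, so $R^2_{quark}=0.1\ \mathrm{GeV}^{-2}$ requires $N_{eff}\gtrsim13$. As a check, the single Pomeron model of Ref. [1] with this radius has $S=\frac13e^{-0.2|t|}+\frac23e^{-8|t|}$ in GeV units, and hence $\bar B=0.57\ \mathrm{GeV}^{-2}$. A comparison with $R(t)$ alone could not reveal this disagreement.

2. *A faint halo does not rescue them.* For a common shape, Eq. (17) gives $4\pi\int d^2b\,g^2\le N/\bar B$. If a fraction $p$ of the quark lies in a Gaussian core with vertex $e^{R_c^2t}$, the left side is at least $p^2/2R_c^2$. For $N=3$ and $R_c^2=0.1\ \mathrm{GeV}^{-2}$ we get $p\le0.45$. Most of the quark must lie outside such a core component.

3. *At a given diffractive spectrum, $\sigma_{eff}$ measures neither the radius nor $N$.* By Eq. (11), every profile that reproduces Eq. (19) has $\sigma_{eff}=22\pm3$ mb (Appendix D). The smaller CDF value has to come from effects outside Eq. (11), such as different parton species and $x$, or perturbative splitting [14].

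The third point explains why Ref. [7] finds a strong dependence on $N$, with $\sigma_{eff}\approx10.5$ mb for three hot spots and $17$ mb for about seven. The two densities used there correspond to $\bar B\approx0.8$ and $1.4\ \mathrm{GeV}^{-2}$, far from Eq. (20). They are the colour sources of Ref. [4], whereas the $J/\psi$ scatters on the wider field that these sources create.

## 3 Correlations and corrections in CQM

Eq. (18) allows the quarks to avoid each other completely. Here we show how the bound rises under the independence assumptions usually made in fits, still without choosing any functional form. We then turn to the corrections.

### 3.1 Uncorrelated quarks

Suppose that the $\Gamma_i$ are independent and identically distributed, apart from a common shift of the whole configuration. Such a shift changes neither $S$ nor $K$. This class contains the wave function of Ref. [1] and the models of Ref. [5], which amount to independent Gaussian positions moved to their centre of mass.

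Let $\mu\ge0$ be the mean profile of one quark before the shift. The interference term is
$$S-K=N(N-1)\,|\tilde\mu(q)|^2,$$
so Eq. (10) applies to it as well as to $K$.

Let $B_0$ be the forward slope of $S$, and put $y=2R^2_{quark}$ and $\kappa=1/N_{eff}$. In units of $S(0)$, the interference term has forward value $1-\kappa$ and derivative $-(B_0-\kappa y)<0$. Adding the two inequalities gives
$$\frac9{8\bar B}\ \ge\ \frac\kappa y+\frac{(1-\kappa)^2}{B_0-\kappa y}=\frac1{B_0}\left[1+\frac{(B_0-y)^2}{y\,(N_{eff}B_0-y)}\right].\tag{22}$$
With $\delta=9B_0/(8\bar B)-1$, this is the quadratic inequality $(B_0-y)^2\le\delta\,y\,(N_{eff}B_0-y)$. Its smaller root gives
$$R^2_{quark}\ge\frac{B_0}{2+\delta N_{eff}+\sqrt{(2+\delta N_{eff})^2-4(1+\delta)}}.\tag{23}$$
The right side decreases with $N_{eff}$, so we may replace $N_{eff}$ by $N$.

Eq. (19) gives $B_0=(b_{el}+\omega b_{pd})/(1+\omega)=4.19\ \mathrm{GeV}^{-2}$ and $\delta=0.57$. For three quarks we obtain $R^2_{quark}\ge0.65\ \mathrm{GeV}^{-2}$.

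### 3.2 Independent fluctuations of the strength

Now let the positions be correlated in any way. Assume a common shape, and let the $w_i$ be identically distributed and independent of each other and of the positions, as in Ref. [5]. Then $\langle w_iw_j\rangle=(1+N\omega\,\delta_{ij})/N^2$. With $A=N^{-1}\sum_je^{iq\cdot x_j}$ we find
$$N_{eff}=\frac{1+\omega}{\omega+1/N},\qquad S_{inel}=F^2\,(\omega+V),\qquad V=\langle|A|^2\rangle-|\langle A\rangle|^2\ge0.\tag{24}$$
This has three consequences.

1. Since $S_{inel}\ge\omega F^2$, Eq. (10) gives a bound that is independent of $N$:
$$R^2_{quark}\ge\frac49\,\frac{(d\sigma_{inel}/dt)_{t=0}}{\sigma_{inel}}=\frac{4(n-1)\,b_{pd}}{9n}=0.57\ \mathrm{GeV}^{-2}.\tag{25}$$
Unlike Eq. (18), it depends on the separation of the two channels at small $|t|$.

2. For $N=3$ we have $N_{eff}=2.07$. If the quarks are also uncorrelated, Eq. (23) gives $R^2_{quark}\ge0.82\ \mathrm{GeV}^{-2}$.

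3. Suppose that $\sum_jx_j=0$ and that the positions have a finite fourth moment. From $|e^{iu}-1-iu|\le u^2/2$ we get $|A-1|\le\sum_j(q\cdot x_j)^2/2N$. Hence $V\le\langle|A-1|^2\rangle=O(t^2)$, and
$$R^2_{quark}=-\frac12\,\frac{d}{d|t|}\ln\frac{d\sigma_{inel}}{dt}\bigg|_{t=0}.\tag{26}$$

Under these conditions one slope fixes the radius exactly, for every $N$, wave function and profile. Eq. (19), taken literally, would give $0.90\ \mathrm{GeV}^{-2}$. We do not regard this as a measurement, because $b_{pd}$ is fitted over a range of $t$ in which $V$ need not be small.

### 3.3 Corrections to the bounds

1. *Large $|t|$.* Eq. (20) integrates the parametrization to infinity. This extrapolation can be avoided. Folding each $\Gamma_i$ with a Gaussian preserves positivity, multiplies $S$ by $e^{-\tau|t|}$ and adds $\tau/2$ to $R^2_{quark}$. So for every $\tau>0$
$$R^2_{quark}\ge\frac{4\,S(0)}{9N\int d|t|\,S\,e^{-\tau|t|}}-\frac\tau2 .\tag{27}$$
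Take $N=3$. If $S$ merely stays below its value at $8\ \mathrm{GeV}^2$ beyond that point, then $R^2_{quark}>0.41\ \mathrm{GeV}^{-2}$. With no information about that region, the general inequality $S\le S(0)$ still gives $R^2_{quark}\ge0.24\ \mathrm{GeV}^{-2}$. The integrals are in Appendix D.

2. *Small $|t|$.* Since $S(t)\le S(0)$, any measured point may replace the forward value in Eq. (18). Using Eq. (19) at $|t|=0.05\ \mathrm{GeV}^2$ gives $0.36\ \mathrm{GeV}^{-2}$. The upper bound does need the true forward slope. If this exceeds the fitted $b_{el}$ by $\Delta b$, the upper limit rises by $\Delta b/2$.

3. *Large masses and other mechanisms.* H1 include dissociative masses below $10$ GeV. If omitted states raise the summed cross section by a fraction $\epsilon$, the lower bound falls at most by the factor $1+\epsilon$. At large $|t|$, mechanisms outside the Good–Walker picture may contribute [15]. An additional positive cross section that vanishes at $t=0$ only reduces the measured $\bar B$, so the lower bound remains valid.

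4. *Screening and the size of the probe.* Eq. (21) refers to the quark as the $J/\psi$ sees it, with all multi-Pomeron corrections included. To pass to an unscreened radius, write $\Gamma_i=D\,\Omega_i$. Here the unscreened profiles $\Omega_i$ have a common radius $r_0$, and the screening factor is any function with $\eta\le D(b)\le1$. The second moment of $\Gamma_i$ about the centre of $\Omega_i$ is at most $r_0^2\int\Omega_i$, while $w_i\ge\eta\int\Omega_i$. Hence $r_i^2\le r_0^2/\eta$. If the $\gamma\to J/\psi$ vertex also contributes $B_V$ to the slopes, then for three quarks
$$R^2_{bare}\ge0.44\,\eta\ \mathrm{GeV}^{-2}-B_V/2 .\tag{28}$$
With the estimate $B_V\approx0.3\ \mathrm{GeV}^{-2}$ [16] and no screening, this is $0.29\ \mathrm{GeV}^{-2}$. A bare value of $0.1\ \mathrm{GeV}^{-2}$ would need $\eta<0.57$ at this $B_V$, or $B_V\gtrsim0.7\ \mathrm{GeV}^{-2}$ without screening.

## 4 Conclusion

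We have bounded the size of the constituent quark without choosing a wave function or a quark profile. With the H1 parametrization the results are as follows.

| Assumptions besides (i) and (ii) | $R^2_{quark}$ (GeV$^{-2}$) | $r_q$ (fm) |
|---|---|---|
| $N=3$ | $\ge0.44$ (optimal) | $\ge0.26$ |
| $N=3$, common shape | $0.44-1.66$ (optimal) | $0.26-0.51$ |
| Any $N$, common shape, independent strengths | $0.57-1.66$ | $0.30-0.51$ |
| $N=3$, uncorrelated quarks | $\ge0.65$ | $\ge0.32$ |
| $N=3$, all of the above | $0.82-1.66$ | $0.36-0.51$ |

The radius $r_q\approx0.12$ fm of Ref. [1] lies outside all these ranges. The radius of about $0.4$ fm implied by Ref. [5] lies inside the third, which is the one that applies to that model. Any other choice of profile, of spatial correlations or of the number of hot spots in such a model has to stay in that range if it reproduces the same observables. The transverse radius of the proton is $\sqrt{2b_{el}}=0.62$ fm, so with three quarks $r_q$ is at least 40% of it. The two scales of the CQM are not widely separated at HERA energies.

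Two measurements would sharpen these conclusions. The first is $\bar B$ for $\Upsilon$ production or at large $Q^2$, where both corrections in Eq. (28) are smaller. It needs no tagging of the proton. The second is the dissociative slope at very small $|t|$, which under the conditions of Eq. (26) gives the radius directly.

## Appendix

### A Proof of Eqs. (9) and (10)

Let $x$ be the centre of $h$, and put $u(b)=(3r^2-|b-x|^2)_+$. Then $\int u^2=9\pi r^6$. Since $h\ge0$,
$$\int hu\ge\int h\,\big(3r^2-|b-x|^2\big)=2wr^2 .$$
The Cauchy–Schwarz inequality gives $4w^2r^4\le9\pi r^6\int h^2$, which is Eq. (9). The function $u$ has mean square radius $r^2$, and both steps are equalities for $h\propto u$.

For Eq. (10), the azimuthal average of $|\tilde h_i|^2$ is $w_i^2(1-r_i^2|t|/2+\dots)$. Hence $G(0)=\langle\sum w_i^2\rangle$ and $2B_GG(0)=\langle\sum w_i^2r_i^2\rangle$. We use in turn Parseval's theorem, Eq. (9) and the Cauchy–Schwarz inequality:
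$$\int d|t|\,G=4\pi\Big\langle\sum_i\int h_i^2\Big\rangle\ge\frac{16}9\Big\langle\sum_i\frac{w_i^2}{r_i^2}\Big\rangle\ge\frac{16}9\,\frac{\langle\sum w_i^2\rangle^2}{\langle\sum w_i^2r_i^2\rangle}=\frac{8\,G(0)}{9B_G}.$$

### B Proof of Eq. (15)

Put $s=v^2$ and $H(s)=J_0(\sqrt s)$. Then
$$H'=-\frac{J_1(v)}{2v},\qquad H''=\frac{J_2(v)}{4v^2}.$$
The right side of Eq. (15) is the tangent to $H$ at $s=z^2$, where $z\le2.405$.

Let $v_1=3.83\ldots$ be the first positive zero of $J_1$. The first positive zero of $J_2$ is $5.13\ldots$, so $H$ is convex for $v\le v_1$ and lies above its tangent there.

For $v>v_1$ the tangent keeps decreasing, so it stays below $J_0(v_1)$. This value is the absolute minimum of $J_0$, and Eq. (15) follows for all $v$.

### C Models that attain the bounds

In both models the three quarks have a common shape and $w_i=W/3$. The variable $W\ge0$ is independent of the positions, with $\langle W\rangle=1$ and $\langle W^2\rangle=1+\omega$. This reproduces $\omega$. We use GeV units and the central values of the data.

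1. *The lower end.* Take paraboloids with $r_q^2=16\bar B/27=1.779$, supported on discs of radius $\sqrt3\,r_q$. Place them at the vertices of a randomly oriented equilateral triangle of circumradius $\rho$. Shift the triangle by an independent Gaussian vector of mean square length $X^2-\rho^2$, where $X^2=2b_{el}-r_q^2=7.981$. This reproduces $b_{el}$.

   For $2r_q\le\rho\le X$ the discs do not overlap, so Eq. (18) is an equality and $\bar B$ is reproduced. At $|t|=1$ the model gives
$$(1+\omega)\frac{S_{el}}S=\frac{3\,J_0^2(\rho)\,e^{-(X^2-\rho^2)/2}}{1+2J_0(\sqrt3\rho)} .$$
   This continuous function equals $0.076$ at $\rho=2r_q=2.668$ and $0.198$ at $\rho=X=2.825$. It therefore takes the required value $0.130$ at some intermediate $\rho$, which reproduces $R$.

2. *The upper end.* Put the three centres at one point, distributed uniformly on a circle of radius $z=1.765$. Then $S=(1+\omega)F^2$ and $S_{el}=F^2J_0^2(qz)$. This reproduces $R$ at $|t|=1$, and it reproduces $b_{el}$ when $R^2_{quark}$ equals the right side of Eq. (16).

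   Choose $F=(1+R^2_{quark}|t|/\nu)^{-\nu}$. This is a positive mixture of Gaussians, so $g\ge0$. It gives $\bar B=(2-1/\nu)R^2_{quark}$, which has the required value for $\nu\approx5.2$.

### D Integrals

We again use GeV units, in which $n/b_{pd}=2$.

1. For Eq. (11) we need
$$\int d|t|\,S^2=\frac1{2b_{el}}+2\omega L+\frac{2\omega^2}{2n-1},\qquad L=\int d|t|\,e^{-b_{el}|t|}\,(1+|t|/2)^{-n}.$$
   The last factor is the average of $e^{-s|t|}$ over a gamma distribution of $s$ with mean $1.79$ and variance $0.895$. So $L$ is the average of $1/u$, where $u=b_{el}+s\ge4.88$ has mean $\bar u=6.67$. Averaging the identity
$$\frac1u=\frac1{\bar u}-\frac{u-\bar u}{\bar u^2}+\frac{(u-\bar u)^2}{\bar u^2u}$$
   gives $0.1499\le L\le0.1541$. The central value of $\sigma_{eff}$ thus lies between $22.3$ and $22.6$ mb.

2. For Eq. (27), suppose that $S\le S_*$ at $|t|>8$. Since $e^{-\tau|t|}\le(1+|t|/2)^{-2\tau}$,
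$$\int d|t|\,S\,e^{-\tau|t|}\le\frac1{b_{el}+\tau}+\frac{2\omega}{n-1+2\tau}+\frac{S_*\,e^{-8\tau}}\tau .$$
   With $S_*=S(8)=9.1\times10^{-4}$ and $\tau=0.05$, the right side is $0.4315$, and $R^2_{quark}>0.41$. With $S_*=S(0)=1.29$ and $\tau=0.6$, it is $0.3536$, and $R^2_{quark}\ge0.24$.
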